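\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\alg}{\mathsf{A}}
\newcommand{\blg}{\mathsf{B}}
\newcommand{\clg}{\mathsf{C}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Rlg}{\mathcal{R}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\catV}{\mathcal{C}_{\alg,\mathcal{V}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Com}{\Delta}
\newcommand{\ot}{\otimes}
\newcommand{\step}[1]{\par\medskip\noindent #1\par\nopagebreak}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

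\title[Quantum symmetry groups via quantum families]
{Quantum symmetry groups of orthogonal filtrations via quantum families of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum symmetry group, orthogonal filtration, quantum family of maps}
\subjclass[2020]{Primary 46L67, Secondary 46L65}

\begin{abstract}
Banica and Skalski proved that among the compact quantum groups which act on a
unital $C^*$-algebra and preserve a given orthogonal filtration there is a
universal one. We give a short proof of their theorem, based on the observation
that every filtration preserving quantum family of maps is automatically
unitary. No universal unitary quantum groups, free products or Hopf ideals are
needed. The proof shows in addition that the quantum symmetry group is universal
among all filtration preserving quantum families of maps.
\end{abstract}

\maketitle

\section{Introduction}

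A distance preserving map from a compact metric space to itself is always onto.
The isometry group of such a space can therefore be built without any mention of
invertibility: one collects all distance preserving maps into a semigroup, and
notices afterwards that this semigroup is a group. The purpose of this note is to
show that quantum symmetry groups can be built in the same way, and that doing so
removes most of the work from the proof of their existence.

The subject began with Wang's construction of the quantum automorphism groups of
finite-dimensional $C^*$-algebras (\cite{Wang}). Goswami moved beyond finite
structures in \cite{Gos}, where he attached quantum isometry groups to a class of
spectral triples. Banica and Skalski then isolated a simple hypothesis, satisfied
for example by AF algebras and by reduced $C^*$-algebras of finitely generated
groups, under which a quantum symmetry group exists. Their main result, Theorem
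2.7 of \cite{BS}, reads as follows (the terminology is explained in Section 2).

\smallskip
\noindent\textbf{Theorem.} \emph{For every orthogonal filtration of a unital
$C^*$-algebra $\alg$, the category of compact quantum groups acting on $\alg$ and
preserving the filtration has a final object, and the action of this object is
faithful.}
\smallskip

The proofs known to us follow a scheme going back to \cite{Gos}. An action is
described by a family of matrices, one for each subspace of the filtration. One
deduces from the Podle\'s density condition, by a Hilbert module argument, that
these matrices are unitary, and then finds twisted unitarity relations for their
conjugates. This places every faithfully acting quantum group inside a dual free
product of the universal unitary quantum groups of Van Daele and Wang
(\cite{VDW}). Finally one selects an ideal in the corresponding algebra and proves
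that the quotient is a quantum group which acts on $\alg$. In \cite{BS} this is
done for Hopf $^*$-algebras, with the help of arbitrary finite compositions of
actions and of a separate result on extending algebraic actions. Thibault de
Chanvalon (\cite{TdC}) carried the scheme out for $C^*$-algebras, in the wider
setting of Hilbert modules. Her work also shows that the span of the filtration
need not be assumed to be an algebra (see the discussion in \cite{BMRS}).

We start instead from So\l tan's idea (\cite{Sol}), used also in \cite{Gos}, that
a universal quantum family of maps carries a coproduct simply because families can
be composed. Two observations then finish the proof:
\begin{itemize}
\item the matrices of \emph{any} filtration preserving $^*$-homomorphism
$\alg\to\alg\ot\blg$ are unitary, by a trace computation of a few lines, so no
density condition has to be imposed or tracked;
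\item the entries of these matrices generate the universal algebra without the
help of their adjoints, so unitarity alone gives both cancellation rules and the
conjugate matrices never have to be studied.
\end{itemize}

The note is organised as follows. The subsection below lists the standard facts
that we use. Section 2 contains the whole proof, consisting of Lemma
\ref{unitary} and the four steps of Theorem \ref{main}. Section 3, on which the
proof does not depend, describes the universal algebra by generators and relations
and gives an application to finite quantum spaces.

\subsection{Preliminaries}

We write $\odot$ for the algebraic and $\ot$ for the minimal tensor product. If
$\alg,\blg$ are $C^*$-algebras, then the slice maps
$\phi\ot\id:\alg\ot\blg\to\blg$, $\phi\in\alg^*$, are bounded and separate the
points of $\alg\ot\blg$. We also recall that the only $C^*$-norm on a
$C^*$-algebra is its given norm.

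\begin{deft}[\cite{Wo2}]
A compact quantum group $\QG$ is given by a unital $C^*$-algebra $C(\QG)$ and a
unital $^*$-homomorphism $\Com:C(\QG)\to C(\QG)\ot C(\QG)$ such that
$(\Com\ot\id)\Com=(\id\ot\Com)\Com$ and the cancellation rules hold: each of the
sets $\Com(C(\QG))(1\ot C(\QG))$ and $\Com(C(\QG))(C(\QG)\ot1)$ spans a dense
subspace of $C(\QG)\ot C(\QG)$. A unitary representation of $\QG$ is a unitary
matrix $W\in M_n(C(\QG))$ satisfying
\begin{equation}\label{rep}
\Com(W_{kl})=\sum_{m}W_{km}\ot W_{ml},\qquad k,l=1,\ldots,n.
\end{equation}
\end{deft}

The entries of all unitary representations span a dense $^*$-subalgebra $R(\QG)$
of $C(\QG)$. It embeds in its enveloping $C^*$-algebra $C_u(\QG)$, to which the
coproduct extends (\cite{Wo2}, \cite{BMT}). We will need one familiar consequence
of the Peter--Weyl theory:
\begin{itemize}
\item[(PW)] if the entries of some collection of unitary representations span a
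dense subspace of $C(\QG)$, then they span $R(\QG)$.
\end{itemize}
Indeed, if an irreducible representation occurred in no member of the collection,
its entries would be orthogonal, with respect to the Haar state, to all of
$C(\QG)$. This is impossible, because the Haar state is faithful on $R(\QG)$.

\section{Filtration preserving quantum families and the existence of the quantum
symmetry group}

In this section we introduce the relevant category, prove the unitarity lemma and
deduce the main theorem.

\begin{deft}[\cite{BS}]\label{filt}
Let $\omega$ be a faithful state on a unital $C^*$-algebra $\alg$. An orthogonal
filtration of $\alg$ is a family $\mathcal V=(V_i)_{i\in\Ind}$ of
finite-dimensional subspaces of $\alg$ such that
\begin{enumerate}
\item $V_0=\bc1$ for a distinguished index $0\in\Ind$;
\item $\omega(a^*b)=0$ whenever $a\in V_i$, $b\in V_j$ and $i\neq j$;
\item the space $\Alg=\bigoplus_{i\in\Ind}V_i$ is dense in $\alg$.
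\end{enumerate}
\end{deft}

In \cite{BS} it is also required that $\Alg$ be a $^*$-subalgebra. We make no use
of this in the present section.

Fix such a filtration. The formulas $\omega(a^*b)$ and $\omega(ba^*)$ define two
scalar products on each $V_i$. Diagonalising the second with respect to the first,
we obtain a basis $(e^i_k)_k$ of $V_i$ and numbers $q^i_k>0$ such that
\begin{equation}\label{basis}
\omega(e_k^*e_l)=\delta_{kl},\qquad \omega(e_ke_l^*)=\delta_{kl}\,q_k .
\end{equation}
Here and below the superscript $i$ is dropped when only one subspace is involved.

\begin{deft}
A \emph{filtration preserving quantum family of maps}, or a \emph{family} for
short, is a unital $^*$-homomorphism $\beta:\alg\to\alg\ot\blg$, where $\blg$ is a
unital $C^*$-algebra, such that $\beta(V_i)\subset V_i\odot\blg$ for all
$i\in\Ind$. The \emph{matrices} $u^i$ of $\beta$ are defined by
\begin{equation}\label{matrices}
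\beta(e^i_l)=\sum_k e^i_k\ot u^i_{kl}.
\end{equation}
\end{deft}

If $\beta$ is a family, then so is
$(\beta\ot\id)\beta:\alg\to\alg\ot(\blg\ot\blg)$, since
\begin{equation}\label{square}
(\beta\ot\id)\beta(e_l)=\sum_k e_k\ot\Big(\sum_m u_{km}\ot u_{ml}\Big).
\end{equation}
The next lemma is the key to the proof.

\begin{lem}\label{unitary}
The matrices of every family are unitary.
\end{lem}

\begin{proof}
Let $\beta$ be a family. We have $(\omega\ot\id)\beta(a)=\omega(a)1$ for all
$a\in\alg$: this is clear on $V_0$, both sides vanish on every other $V_i$ because
$\omega$ does, and $\Alg$ is dense. Fix $i\in\Ind$ and apply this identity to
$a=e_l^*e_m$ and to $a=e_le_l^*$. By \eqref{basis} we get
\[
\sum_k u_{kl}^*u_{km}=\delta_{lm}1,\qquad \sum_k q_k\,u_{kl}u_{kl}^*=q_l1.
\]
The first formula says that $u^*u=1$, so $p=1-uu^*$ is a projection. The second,
summed over $l$, says that $\sum_kq_k\,p_{kk}=0$. As
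$p_{kk}=\sum_lp_{lk}^*p_{lk}$ and all $q_k$ are strictly positive, every entry of
$p$ is zero.
\end{proof}

\begin{deft}[\cite{Pod}, \cite{BS}]
A filtration preserving action of a compact quantum group $\QG$ on $\alg$ is a
family $\alpha:\alg\to\alg\ot C(\QG)$ such that
\begin{enumerate}
\item $(\alpha\ot\id)\alpha=(\id\ot\Com)\alpha$;
\item $\Lin\,\alpha(\alg)(1\ot C(\QG))$ is dense in $\alg\ot C(\QG)$ (the
Podle\'s condition).
\end{enumerate}
The action is faithful if the entries of its matrices generate a dense subalgebra
of $C(\QG)$.
\end{deft}

By (i), \eqref{square} and Lemma \ref{unitary}, the matrices of such an action are
unitary representations of $\QG$. In particular
$\alpha(\Alg)\subset\Alg\odot R(\QG)$. The pairs $(\alpha,\QG)$ are the objects of
a category $\catV$, in which a morphism from $(\alpha_1,\QG_1)$ to
$(\alpha_2,\QG_2)$ is a unital $^*$-homomorphism $\pi:C_u(\QG_2)\to C_u(\QG_1)$
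which intertwines the coproducts and satisfies $(\id\ot\pi)\alpha_2=\alpha_1$ on
$\Alg$. The last condition means that $\pi$ maps the matrices of $\alpha_2$,
entry by entry, to those of $\alpha_1$. Passing from $C(\QG)$ to its reduced
version produces an isomorphic object, so it makes no difference whether or not
one restricts attention to reduced actions.

\begin{tw}\label{main}
The category $\catV$ has a final object $(\alpha,\QG_u)$, and the action $\alpha$
is faithful. Moreover, for every family $\beta:\alg\to\alg\ot\blg$ there is a
unique unital $^*$-homomorphism $\pi_\beta:C(\QG_u)\to\blg$ such that
$(\id\ot\pi_\beta)\alpha=\beta$.
\end{tw}

\begin{proof}
The proof has four steps.

\step{I}
We first construct the universal family.

Let $\mathcal F$ be the free unital $^*$-algebra on symbols $x^i_{kl}$, where
$i\in\Ind$ and $1\le k,l\le\dim V_i$. For $f\in\mathcal F$ put
$\|f\|=\sup_\beta\|f(u^i_{kl})\|$, where $\beta$ runs over all families and $f$ is
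evaluated at the entries of the matrices of $\beta$. There is at least one family,
namely $\id:\alg\to\alg\ot\bc$, and the supremum is finite by Lemma
\ref{unitary}. Let $\clg$ be the separated completion of $\mathcal F$ for this
$C^*$-seminorm, and let $U^i_{kl}\in\clg$ be the image of $x^i_{kl}$. For each
family $\beta$ there is a unique unital $^*$-homomorphism $\pi_\beta:\clg\to\blg$
with $\pi_\beta(U^i_{kl})=u^i_{kl}$, and $\|c\|=\sup_\beta\|\pi_\beta(c)\|$ for
$c\in\clg$. Further,
\begin{equation}\label{norm}
\|z\|=\sup_\beta\|(\id\ot\pi_\beta)(z)\|,\qquad z\in\alg\ot\clg .
\end{equation}
Indeed, the right hand side is a $C^*$-seminorm. If it vanishes at $z$, then each
slice $(\phi\ot\id)(z)$ is annihilated by all $\pi_\beta$, so $z=0$. It is thus a
$C^*$-norm, and must be the given one.

Define a linear map $\alpha:\Alg\to\alg\ot\clg$ by
$\alpha(e^i_l)=\sum_ke^i_k\ot U^i_{kl}$. Then $(\id\ot\pi_\beta)\alpha=\beta$ on
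$\Alg$ for every $\beta$. By \eqref{norm}, $\alpha$ is contractive, so it extends
to $\alg$, and the same identity holds there. For $a,b\in\alg$ the elements
\[
\alpha(ab)-\alpha(a)\alpha(b),\qquad \alpha(a^*)-\alpha(a)^*,\qquad \alpha(1)-1
\]
are annihilated by all maps $\id\ot\pi_\beta$, so they vanish by \eqref{norm}.
Hence $\alpha$ is a family, and it has the universal property stated in the
theorem. Its matrices $U^i$ are unitary by Lemma \ref{unitary}.

\step{II}
Next we show that the unital algebra $\Rlg$ generated by the elements $U^i_{kl}$,
without their adjoints, is dense in $\clg$.

Every slice of $\alpha(a)$ lies in $\Rlg$ if $a\in\Alg$, and hence lies in
$\overline{\Rlg}$ if $a\in\alg$. Slicing $\alpha(e_l^*)=\sum_me_m^*\ot U_{ml}^*$
with the functional $\omega(\,\cdot\,e_k)$ gives $U_{kl}^*\in\overline{\Rlg}$. So
the closed algebra $\overline{\Rlg}$ contains the generators of $\clg$ together
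with their adjoints, and equals $\clg$.

\step{III}
We now make $\clg$ into the algebra of a compact quantum group acting on $\alg$.

The universal property, applied to the family $(\alpha\ot\id)\alpha$, gives a
unital $^*$-homomorphism $\Com:\clg\to\clg\ot\clg$ with
$(\id\ot\Com)\alpha=(\alpha\ot\id)\alpha$. By \eqref{square} each $U^i$ satisfies
\eqref{rep}, so $\Com$ is coassociative on the generators, and hence everywhere.

The algebra $\Rlg$ is spanned by the entries of the tensor products $W$ of
finitely many matrices $U^i$. These are the matrices with entries
$U^{i_1}_{k_1l_1}\cdots U^{i_n}_{k_nl_n}$, with rows indexed by
$(k_1,\ldots,k_n)$ and columns by $(l_1,\ldots,l_n)$. Each such $W$ is a product
of amplifications of the $U^i$, so it is unitary, and it satisfies \eqref{rep}
because $\Com$ is multiplicative. The relations $WW^*=1$, $W^*W=1$ and $UU^*=1$
give respectively
\begin{align*}
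\sum_m\Com(W_{km})(1\ot W_{lm}^*)&=W_{kl}\ot1,\\
\sum_m\Com(W_{ml}^*)(W_{mk}\ot1)&=1\ot W_{kl}^*,\\
\sum_m\alpha(e_m)(1\ot U_{lm}^*)&=e_l\ot1.
\end{align*}
Thus the spans of $\Com(\clg)(1\ot\clg)$, $\Com(\clg)(\clg\ot1)$ and
$\alpha(\alg)(1\ot\clg)$ contain respectively $\Rlg\odot\clg$,
$\clg\odot\Rlg^*$ and $\Alg\odot\clg$, where $\Rlg^*=\{r^*:r\in\Rlg\}$. By Step II
and the density of $\Alg$, the two cancellation rules and the Podle\'s condition
follow. So $\clg=C(\QG_u)$ for a compact quantum group $\QG_u$, and
$(\alpha,\QG_u)\in\catV$. Step II says that $\alpha$ is faithful, and together
with (PW) it gives $R(\QG_u)=\Rlg$.

\step{IV}
It remains to check that $(\alpha,\QG_u)$ is final.

Let $(\beta,\QH)\in\catV$. The map $\pi_\beta$ sends each $U^i$ to the unitary
representation $u^i$ of $\QH$. It therefore intertwines the coproducts and maps
$R(\QG_u)=\Rlg$ into $R(\QH)$. Its restriction to $\Rlg$ extends to a
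$^*$-homomorphism $C_u(\QG_u)\to C_u(\QH)$, which is a morphism from $(\beta,\QH)$
to $(\alpha,\QG_u)$. Any other morphism also sends $U^i_{kl}$ to $u^i_{kl}$, so it
agrees with this one on the dense subalgebra $\Rlg$ of $C_u(\QG_u)$.
\end{proof}

\begin{rem}
The construction of a universal family, and of the coproduct from it, is modelled
on \cite{Sol} and \cite{Gos}, and formula \eqref{norm} appears as a lemma in
Section 3 of \cite{TdC}. Deriving cancellation from generating representations is
a standard argument going back to Woronowicz (\cite{Wo1}, \cite{Wo2}); for quantum
semigroups acting on finite-dimensional algebras it is used in Section 7 of
\cite{Sol}. The relation $u^*u=1$ is obtained exactly as in \cite{BS}. What
shortens the proof is the relation $uu^*=1$ in Lemma \ref{unitary}, combined with
Step II. Its proof is a weighted form of the usual trace argument showing that an
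isometry of a finite-dimensional Hilbert space is onto, and we have not found it
used in this context. In \cite{Gos}, \cite{BS} and \cite{TdC} unitarity is deduced
from the Podle\'s condition, and in \cite{SS} that condition is the definition of
a quantum family of invertible maps. The third identity in Step III shows that
every filtration preserving family satisfies it.
\end{rem}

\section{Complements}

\subsection{Generators and relations}

Assume here, as in \cite{BS}, that $\Alg$ is a $^*$-subalgebra of $\alg$. The
standard unitary implementation argument then shows that families can be described
purely algebraically.

\begin{prop}\label{algebraic}
Let $\blg$ be a unital $C^*$-algebra. Every unital $^*$-homomorphism
$\beta:\Alg\to\Alg\odot\blg$ such that $\beta(V_i)\subset V_i\odot\blg$ for all
$i\in\Ind$ extends to a family.
\end{prop}

\begin{proof}
The proof of Lemma \ref{unitary} now involves only elements of $\Alg$, so the
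matrices $u^i$ of $\beta$ are unitary. Represent $\blg$ faithfully on a Hilbert
space $\mathsf K$, and $\alg$ on the GNS space $\mathsf H$ of $\omega$, with
cyclic vector $\Omega$. The latter representation is faithful too. The formula
$T(b\Omega\ot\xi)=\beta(b)(\Omega\ot\xi)$, for $b\in\Alg$ and $\xi\in\mathsf K$,
defines a unitary $T$ on $\mathsf H\ot\mathsf K$, namely the direct sum of the
$u^i$. For $a\in\Alg$ the multiplicativity of $\beta$ gives
$T(a\ot1)=\beta(a)T$. Hence $\|\beta(a)\|=\|a\|$, and $\beta$ extends by
continuity.
\end{proof}

Consequently $C(\QG_u)$ is the universal unital $C^*$-algebra generated by
elements $u^i_{kl}$ subject only to the polynomial relations which say that
\eqref{matrices} defines a unital $^*$-homomorphism on $\Alg$. Applying
Proposition \ref{algebraic} to
$\alpha|_\Alg:\Alg\to\Alg\odot C_u(\QG_u)$ yields an inverse of the canonical
surjection $C_u(\QG_u)\to C(\QG_u)$. Thus Step I produces the universal version
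of the algebra.

\subsection{Finite quantum spaces}

For a state $\omega$ on a finite-dimensional $C^*$-algebra $\alg$, So\l tan
constructed in \cite{Sol} the compact quantum semigroup of all maps preserving
$\omega$. It is given by the universal unital $^*$-homomorphism
$\beta:\alg\to\alg\ot\blg$ with $(\omega\ot\id)\beta=\omega(\cdot)1$, and its
coproduct is defined as in Step III. In Section 7 of that paper he shows that it is
a quantum group when $\omega$ is a faithful trace, and mentions the case of an
arbitrary faithful state as a natural conjecture.

\begin{cor}
The quantum semigroup of all maps preserving a faithful state $\omega$ on a
finite-dimensional $C^*$-algebra is a compact quantum group.
\end{cor}

\begin{proof}
The subspaces $V_0=\bc1$ and $V_1=\ker\omega$ form an orthogonal filtration, and a
unital $^*$-homomorphism $\alg\to\alg\ot\blg$ preserves this filtration if and
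only if it preserves $\omega$. By the last assertion of Theorem \ref{main}, the
quantum semigroup in question is $\QG_u$.
\end{proof}

\end{document}
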